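\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{resnn}{Main Result}

\begin{document}

\title{An Elementary Evaluation of a Meromorphic Theta Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

For an integer $k\geq2$ and a discriminant $D\neq0$, summing $Q(z,1)^{-k}$ over the integral binary quadratic forms $Q$ of discriminant $D$ (only the positive definite ones if $D<0$) produces a modular form $f_{k,D}$ of weight $2k$. For $D>0$ these are the cusp forms of \cite{Za}. For $D<0$ they have poles at CM points, and they were studied in \cite{Be} and \cite{BKP}. Zemel's paper \cite{Ze2} identifies the latter forms, and their analogues for any even lattice of signature $(2,1)$, with images of Poincar\'{e} series under the lift of \cite{Ze1}. That lift takes a harmonic weak Maa\ss\ form of weight $\frac{1}{2}-m$, raises its weight $m$ times, integrates it against a theta function, and raises the weight once more.

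The aim of this note is to give a short proof of that identification. We realize the lattice inside the space of real quadratic polynomials, write $Q_{\lambda}$ for the polynomial attached to a vector $\lambda$, and let $\varepsilon_{\lambda}$ be the sign of its leading coefficient. The Main Result of \cite{Ze2}, in the precise form given there in Theorem 4.5 and Proposition 11.4, then reads as follows.
\begin{resnn}
Let $L$ be an even lattice of signature $(2,1)$, let $m\geq1$, and take $\beta \in L^{*}/L$ and a negative $r\in\frac{\beta^{2}}{2}+\mathbb{Z}$. The lift of the harmonic weak Maa\ss\ form of weight $\frac{1}{2}-m$ with principal part $q^{r}\big(e_{\beta}+(-1)^{m}e_{-\beta}\big)$ equals
\[-\frac{m!\,|r|^{m+\frac{1}{2}}}{\pi(2\pi i)^{m}}\sum_{\lambda \in L+\beta,\ \lambda^{2}=2r}\frac{\varepsilon_{\lambda}}{Q_{\lambda}(z)^{m+1}}.\]
For the lattice of binary quadratic forms of level $N$ and $r=\frac{D}{4N}$, this is $-\frac{m!|D|^{m/2}}{\pi(8\pi i)^{m}}$ times the level $N$ version $f_{m+1,\beta,D}$ of $f_{m+1,D}$.
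\end{resnn}

The proof in \cite{Ze2} follows Chapter 2 of \cite{Bru}. It places the input in a family of Poincar\'{e} series built from Whittaker functions with a spectral parameter $s$, unfolds for large $\Re s$, and obtains a hypergeometric function from a table of Laplace transforms. The required value of $s$ lies outside that range, so an analytic continuation and a comparison of two regularizations are needed. The hypergeometric function is then converted to an incomplete beta function and differentiated. The closest other result is Theorem 1.2 of \cite{BKP}, which lifts the same Poincar\'{e} series in level 1 with a different kernel, and also works with Whittaker and hypergeometric functions. (Theorem 1.1 of that reference obtains $f_{k,D}$ from an input of positive weight, through the lift in Theorem 14.3 of \cite{B}.) The recent evaluations in higher dimension in \cite{Mi} pass through hypergeometric functions as well.

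\smallskip

We keep the unfolding of \cite{Bru} and the last differentiation of \cite{Ze2}. All the other steps just listed are replaced by two observations. The first is that the seed of the Poincar\'{e} series is an anti-holomorphic exponential times $\sum_{\alpha}t^{\alpha}/\Gamma(\alpha+1)$, with $t=4\pi|r|y$ and $\alpha=m+\frac{1}{2},m+\frac{3}{2},\ldots$. Raising the weight puts a binomial coefficient in front of each term, the theta integral cancels the gamma factor, and after one differentiation only the binomial series is left. The second is that the theta function decays at the cusp, because $m\geq1$. Hecke's estimate for cusp forms therefore applies to it, and allows us to unfold the given input directly, with no parameter $s$.

These ingredients are classical: the series is the usual expansion of the incomplete gamma function, and its terms are seeds of the kind used in \cite{Se}. Beyond textbook facts we quote only the two results that give the statement its meaning, namely the modularity of the theta function and the uniqueness of a harmonic form with a given principal part. The other subjects of \cite{Ze2} (lifts in higher dimension and regularized pairings) are not treated here.

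\smallskip

There are four sections. Section \ref{Poin} constructs the Poincar\'{e} series and computes the one integral that we need. Section \ref{Theta} defines the lift and proves a convergence lemma. Section \ref{Eval} evaluates the lift, and Section \ref{Level} specializes the answer to binary quadratic forms.

\section{Poincar\'{e} Series from Monomials \label{Poin}}

We fix $L$, $m$, $\beta$, and $r$ as in the Main Result, where $L^{*}$ is the dual lattice and $\lambda^{2}=(\lambda,\lambda)$, and we put
\[\kappa=\tfrac{1}{2}-m,\qquad\sigma=1-\tfrac{\kappa}{2}=\tfrac{m}{2}+\tfrac{3}{4}>1,\qquad\omega=e_{\beta}+(-1)^{m}e_{-\beta}.\]
For $\tau=x+iy$ in the upper half-plane $\mathcal{H}$ we write $\mathbf{e}(\tau)=e^{2\pi i\tau}$ and $q^{r}=\mathbf{e}(r\tau)$.

The space $\mathbb{C}[L^{*}/L]$ carries the Hermitian product $\langle\cdot,\cdot\rangle$, linear in the first variable, for which the standard basis $\{e_{\gamma}\}$ is orthonormal. The metaplectic group $Mp_{2}(\mathbb{Z})$ acts on it by the unitary Weil representation $\rho_{L}$, and on functions with values in it by
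\[g[A]_{k}(\tau)=j(A,\tau)^{-k}\rho_{L}(A)^{-1}g(A\tau),\qquad k\in\tfrac{1}{2}\mathbb{Z},\]
with $j$ the usual factor of automorphy. The stabilizer $\Gamma_{\infty}$ of $\infty$ is generated by the unit translation and by $(-I,i)$, which send $e_{\gamma}$ to $\mathbf{e}(\gamma^{2}/2)e_{\gamma}$ and to $-ie_{-\gamma}$ respectively. Hence the product of $\mathbf{e}(rx)\omega$ with any function of $y$ is $\Gamma_{\infty}$-invariant in the weights $\kappa+2\mathbb{Z}$.

The weight raising operator $\delta_{k}=\partial_{\tau}+\frac{k}{2iy}$ intertwines $[A]_{k}$ with $[A]_{k+2}$, and we set $\delta_{\kappa}^{m}=\delta_{\kappa+2m-2}\circ\cdots\circ\delta_{\kappa}$. Since $\partial_{\tau}$ annihilates $\mathbf{e}(r\overline{\tau})$, we have
\begin{equation}
\frac{1}{2\pi i}\delta_{k}\big(y^{\alpha}\mathbf{e}(r\overline{\tau})\big)=\frac{\alpha+k}{-4\pi y}\cdot y^{\alpha}\mathbf{e}(r\overline{\tau}). \label{monomial}
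\end{equation}

A \emph{harmonic weak Maa\ss\ form of weight $\kappa$ with principal part $q^{r}\omega$} is a smooth function that is invariant under every $[A]_{\kappa}$, is annihilated by the Laplacian $4\delta_{\kappa-2}y^{2}\partial_{\overline{\tau}}$, and equals $q^{r}\omega+O(1)$ as $y\to\infty$. There is at most one such function. Indeed, a harmonic form of weight $\kappa$ that is bounded at $\infty$ is holomorphic by Proposition 3.5 of \cite{BF}, and so vanishes because $\kappa<0$.

To construct this form and its raised image, we define for $t>0$
\[E(t)=\sum_{n=0}^{\infty}\frac{t^{n+m+\frac{1}{2}}}{\Gamma\big(n+m+\frac{3}{2}\big)},\qquad h(t)=\sum_{n=0}^{\infty}\binom{n+m}{m}\frac{t^{n+m+\frac{1}{2}}}{\Gamma\big(n+m+\frac{3}{2}\big)},\]
and take as seeds the functions
\[\varphi(\tau)=E(4\pi|r|y)\,\mathbf{e}(r\overline{\tau}),\qquad\psi(\tau)=\frac{m!}{(-4\pi y)^{m}}\,h(4\pi|r|y)\,\mathbf{e}(r\overline{\tau}).\]
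Their Poincar\'{e} series are described in
\begin{lem}
With $A$ running over $\Gamma_{\infty} \backslash Mp_{2}(\mathbb{Z})$, the series $f=\sum_{A}(\varphi\omega)[A]_{\kappa}$ is the harmonic weak Maa\ss\ form of weight $\kappa$ with principal part $q^{r}\omega$, and
\[F:=\frac{1}{(2\pi i)^{m}}\delta_{\kappa}^{m}f=\sum_{A}(\psi\omega)[A]_{m+\frac{1}{2}}.\]
Both series converge locally uniformly. \label{seed}
\end{lem}

\begin{proof}
The series for $E'-E$ telescopes to $t^{m-\frac{1}{2}}/\Gamma\big(m+\frac{1}{2}\big)$. As $\mathbf{e}(r\overline{\tau})=q^{r}e^{-4\pi|r|y}$, integrating $(e^{-t}E)'$ gives
\[\varphi(\tau)=\frac{q^{r}}{\Gamma\big(m+\frac{1}{2}\big)}\int_{0}^{4\pi|r|y}e^{-t}t^{m-\frac{1}{2}}dt.\]
Thus $\varphi-q^{r}$ decays exponentially as $y\to\infty$. Also $y^{2}\partial_{\overline{\tau}}\varphi$ is a constant multiple of $y^{2-\kappa}\mathbf{e}(r\overline{\tau})$, so that $\varphi$ is harmonic by Equation \eqref{monomial}.

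For bounded $y$ we have $y^{\kappa/2}\varphi=O(y^{\sigma})$. Hence the series for $f$ is locally dominated by a multiple of the convergent Eisenstein series $y^{-\kappa/2}\sum_{A}(\Im A\tau)^{\sigma}$. For the same reason the non-trivial cosets contribute $O(y^{-\kappa/2+1-\sigma})=O(1)$ as $y\to\infty$. A locally uniformly convergent series of solutions of an elliptic equation converges in the same way after any number of differentiations, so $f$ is the asserted form and we may raise it termwise.

Finally, apply Equation \eqref{monomial} $m$ times to the $n$th term of $\varphi$. The number $\alpha+k$ starts at $n+1$ and grows by 1 at each step. The term is therefore multiplied by $(n+1)\cdots(n+m)/(-4\pi y)^{m}$, which turns it into the $n$th term of $\psi$.
\end{proof}

The only integral that we shall have to evaluate appears in
\begin{lem}
For real $p$ with $|p|>1$ the integral $B_{m}(p)=\int_{0}^{\infty}h(t)e^{-p^{2}t}\frac{dt}{t}$ converges. It is $O(|p|^{-2m-1})$ as $|p|\to\infty$, and
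\[B_{m}'(p)=\frac{-2\,\mathrm{sgn}(p)}{(p^{2}-1)^{m+1}}.\] \label{integral}
\end{lem}

\begin{proof}
As $B_{m}$ is even, we may assume that $p>1$. The terms of $h$ are positive, so we can integrate them one by one, and Euler's integral for the gamma function gives
\[B_{m}(p)=\sum_{n=0}^{\infty}\binom{n+m}{m}\frac{p^{-2n-2m-1}}{n+m+\frac{1}{2}}.\]
This power series in $\frac{1}{p}$ converges for $p>1$. By the binomial series, its derivative is $-2p^{-2m-2}(1-p^{-2})^{-m-1}$.
\end{proof}

\section{The Theta Kernel \label{Theta}}

As in \cite{Ze2}, we identify $L\otimes\mathbb{R}$ with the space of real traceless $2\times2$ matrices, with the bilinear form $(\lambda,\mu)=Tr(\lambda\mu)$. For $z=u+iv\in\mathcal{H}$ we write
\[\lambda=\begin{pmatrix}b/2 & c \\ -a & -b/2\end{pmatrix},\qquad Q_{\lambda}(z)=az^{2}+bz+c,\qquad J_{z}=\frac{1}{v}\begin{pmatrix}u & -|z|^{2} \\ 1 & -u\end{pmatrix}.\]
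Then $2\lambda^{2}=b^{2}-4ac$ and $(\lambda,J_{z})=(a|z|^{2}+bu+c)/v$. Direct calculation gives
\begin{equation}
(\lambda,J_{z})^{2}+2\lambda^{2}=\frac{|Q_{\lambda}(z)|^{2}}{v^{2}},\qquad\partial_{z}(\lambda,J_{z})=\frac{i\,\overline{Q_{\lambda}(z)}}{2v^{2}}, \label{geometry}
\end{equation}
as well as $(J_{z},J_{w})=-2\cosh d(z,w)$, where $d$ is the hyperbolic distance. In particular $J_{z}^{2}=-2$, so the quadratic form $\lambda^{2}+(\lambda,J_{z})^{2}$ is positive definite.

The kernel of the lift is $\Theta=\sum_{\gamma \in L^{*}/L}\theta_{\gamma}e_{\gamma}$, where
\[\theta_{\gamma}(\tau,z)=\sum_{\lambda \in L+\gamma}\bigg(\frac{Q_{\lambda}(z)}{2v^{2}}\bigg)^{m}e^{-\pi y(\lambda,J_{z})^{2}}\,\mathbf{e}\bigg(\frac{\lambda^{2}}{2}\tau\bigg).\]
This is the function $\Theta_{L,m,m,0}$ of \cite{Ze1} and \cite{Ze2}. Theorem 4.1 of \cite{B}, applied to the harmonic polynomial $\lambda \mapsto Q_{\lambda}(z)^{m}$ on the positive definite plane $J_{z}^{\perp}$, states that $y^{1/2}\Theta$ is invariant under $[A]_{m+\frac{1}{2}}$ for every $A \in Mp_{2}(\mathbb{Z})$.

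Let $\mathcal{F}$ be the standard fundamental domain for $SL_{2}(\mathbb{Z})$, let $\mathcal{F}_{R}$ be its part with $y \leq R$, and put $d\mu=\frac{dxdy}{y^{2}}$. With $F$ from Lemma \ref{seed} we define
\begin{equation}
\Phi(z)=\frac{i^{m}}{2}\lim_{R\to\infty}\int_{\mathcal{F}_{R}}\big\langle F(\tau),\Theta(\tau,z)\big\rangle y^{m+1}d\mu, \label{lift}
\end{equation}
which is the function denoted $\Phi_{m,r,\beta}^{L}$ in \cite{Ze2}. The \emph{lift} of $f$ is $\frac{1}{2\pi i}\delta_{2m}\Phi$, where $\delta_{2m}=v^{-2m}\partial_{z}v^{2m}$ now acts in the variable $z$.

\smallskip

Let $L_{\beta,r}$ be the set of $\lambda \in L+\beta$ with $\lambda^{2}=2r$. For such $\lambda$ the polynomial $Q_{\lambda}$ has one root $w_{\lambda}$ in $\mathcal{H}$, and $\lambda=-\varepsilon_{\lambda}\sqrt{|r|}J_{w_{\lambda}}$ with $\varepsilon_{\lambda}=\mathrm{sgn}(a)$. We denote the set of these roots by $S$, and put
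\[p_{\lambda}(z)=\frac{(\lambda,J_{z})}{2\sqrt{|r|}}=\varepsilon_{\lambda}\cosh d(z,w_{\lambda}),\qquad\phi_{\lambda}(z)=\bigg(\frac{\overline{Q_{\lambda}(z)}}{2v^{2}}\bigg)^{m}B_{m}\big(p_{\lambda}(z)\big).\]
The sums over $L_{\beta,r}$ are controlled by
\begin{lem}
The set $S$ has no accumulation point in $\mathcal{H}$. The series $\sum_{\lambda \in L_{\beta,r}}\phi_{\lambda}$, and the series of its first partial derivatives, converge absolutely and locally uniformly on $\mathcal{H} \setminus S$. \label{conv}
\end{lem}

\begin{proof}
If $\lambda\neq\mu$ lie in $L_{\beta,r}$ and $\varepsilon_{\lambda}=\varepsilon_{\mu}$, then
\[(\lambda-\mu)^{2}=4|r|\big(\cosh d(w_{\lambda},w_{\mu})-1\big)\]
is positive, hence at least 2 because $\lambda-\mu \in L$. The points $w_{\lambda}$ belonging to one sign are therefore the centers of disjoint hyperbolic discs of a fixed radius. The disc $\{w\,|\,\cosh d(z,w) \leq X\}$ has area $2\pi(X-1)$, so comparing areas shows that only $O(X)$ vectors satisfy $|p_{\lambda}(z)| \leq X$, uniformly in $z$. Since $m\geq1$, the series $\sum_{\lambda}|p_{\lambda}|^{-m-1}$ converges locally uniformly.

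Now let $z$ vary in a compact subset of $\mathcal{H} \setminus S$, so that the numbers $|p_{\lambda}|$ stay away from 1. The positive definite form $\lambda^{2}+(\lambda,J_{z})^{2}$ is at most $4|r|p_{\lambda}^{2}$ on $L_{\beta,r}$. Hence the entries of $\lambda$ are $O(|p_{\lambda}|)$, and so are $Q_{\lambda}$ and the first derivatives of $Q_{\lambda}$ and $p_{\lambda}$. By Lemma \ref{integral}, $\phi_{\lambda}$ and its first derivatives are $O(|p_{\lambda}|^{-m-1})$.
\end{proof}

\section{Evaluating the Lift \label{Eval}}

Unfolding the integral in Equation \eqref{lift} gives
\begin{prop}
For $z \notin S$ the limit defining $\Phi(z)$ exists, and
\[\Phi(z)=\frac{m!}{(4\pi i)^{m}}\sum_{\lambda \in L_{\beta,r}}\phi_{\lambda}(z).\] \label{unfold}
\end{prop}

\begin{proof}
Fix $z$, and consider the 1-periodic function
\[G(\tau)=\langle\psi\omega,\Theta\rangle y^{m+1}=2\psi\,\overline{\theta_{\beta}}\,y^{m+1},\]
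where we used $\theta_{-\beta}=(-1)^{m}\theta_{\beta}$. By Lemma \ref{seed} and the modularity of $\Theta$, the integrand in Equation \eqref{lift} is $\sum_{A}G(A\tau)$.

The function $y^{\sigma}\|\Theta\|=y^{\frac{1}{2}(m+\frac{1}{2})}\|y^{1/2}\Theta\|$ is $SL_{2}(\mathbb{Z})$-invariant. It tends to 0 as $y\to\infty$, because the term $\lambda=0$ of $\Theta$ vanishes. It is therefore bounded on all of $\mathcal{H}$ (this is Hecke's argument). For $y\leq1$ we have $\psi=O(y^{1/2})$, and hence $G=O(y^{m+\frac{3}{2}-\sigma})=O(y^{\sigma})$. As $\sigma>1$, the function $G$ is absolutely integrable with respect to $d\mu$ on the part of the strip $|x|\leq\frac{1}{2}$ below $\mathcal{F}$. Modulo translations, this part is tiled by the sets $A\mathcal{F}$ for the non-trivial cosets $A$. Dominated convergence thus gives
\[\int_{\mathcal{F}_{R}}\sum_{A}G(A\tau)d\mu=\sum_{A}\int_{A\mathcal{F}_{R}}G\,d\mu=\int_{0}^{R}\int_{-1/2}^{1/2}G\,\frac{dxdy}{y^{2}}+o(1)\]
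as $R\to\infty$.

The integral over $x$ retains only the terms of $\overline{\theta_{\beta}}$ with $\lambda^{2}=2r$. Their factor $\mathbf{e}(-r\overline{\tau})$ cancels the factor $\mathbf{e}(r\overline{\tau})$ of $\psi$. With $t=4\pi|r|y$ we have $\pi y(\lambda,J_{z})^{2}=p_{\lambda}^{2}t$, so the double integral equals
\[\frac{2\cdot m!}{(-4\pi)^{m}}\int_{0}^{4\pi|r|R}\sum_{\lambda \in L_{\beta,r}}\bigg(\frac{\overline{Q_{\lambda}(z)}}{2v^{2}}\bigg)^{m}h(t)e^{-p_{\lambda}^{2}t}\,\frac{dt}{t}.\]
Since $h>0$, the absolute values of the terms have integrals $|\phi_{\lambda}(z)|$ over $(0,\infty)$, and these have a finite sum by Lemma \ref{conv}. We may therefore let $R\to\infty$ and integrate termwise, obtaining $\frac{2\cdot m!}{(-4\pi)^{m}}\sum_{\lambda}\phi_{\lambda}(z)$. It remains to multiply by $\frac{i^{m}}{2}$.
\end{proof}

The proof shows that the integral over $y$ converges absolutely once $x$ has been integrated out. Hence the regularization of \cite{B}, which inserts $y^{-s}$ into Equation \eqref{lift} and takes the constant term at $s=0$, gives the same function $\Phi$.

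One differentiation now yields the first assertion of the Main Result.
\begin{thm}
On $\mathcal{H} \setminus S$ we have
\[\frac{1}{2\pi i}\delta_{2m}\Phi(z)=-\frac{m!\,|r|^{m+\frac{1}{2}}}{\pi(2\pi i)^{m}}\sum_{\lambda \in L_{\beta,r}}\frac{\varepsilon_{\lambda}}{Q_{\lambda}(z)^{m+1}}.\]
This function is meromorphic on $\mathcal{H}$, and it transforms with weight $2m+2$ under every $\gamma \in SL_{2}(\mathbb{R})$ whose action by conjugation preserves $L+\beta$. \label{main}
\end{thm}

\begin{proof}
Put $W=\overline{Q_{\lambda}(z)}/(2v^{2})$, so that $\phi_{\lambda}=W^{m}B_{m}(p_{\lambda})$. For $\lambda \in L_{\beta,r}$, Equation \eqref{geometry} becomes
\[p_{\lambda}^{2}-1=\frac{Q_{\lambda}W}{2|r|},\qquad\partial_{z}p_{\lambda}=\frac{iW}{2\sqrt{|r|}}.\]
As $v^{2m}W^{m}$ is anti-holomorphic, Lemma \ref{integral} gives
\[\delta_{2m}\phi_{\lambda}=W^{m}B_{m}'(p_{\lambda})\,\partial_{z}p_{\lambda}=\frac{-i\varepsilon_{\lambda}}{\sqrt{|r|}}\bigg(\frac{W}{p_{\lambda}^{2}-1}\bigg)^{m+1}=\frac{-i\varepsilon_{\lambda}}{\sqrt{|r|}}\bigg(\frac{2|r|}{Q_{\lambda}}\bigg)^{m+1}.\]
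By Lemma \ref{conv} we may differentiate the series in Proposition \ref{unfold} termwise, and the formula follows. The resulting series converges locally uniformly off $S$, and at most two of its terms have a pole at any given point, so its sum is meromorphic. The transformation law follows from the equalities $Q_{\gamma\lambda\gamma^{-1}}(\gamma z)=j(\gamma,z)^{-2}Q_{\lambda}(z)$ and $\varepsilon_{\gamma\lambda\gamma^{-1}}=\varepsilon_{\lambda}$.
\end{proof}

Substituting $Q_{\lambda}(z)=\varepsilon_{\lambda}\sqrt{|r|}(z-w_{\lambda})(z-\overline{w}_{\lambda})/\Im w_{\lambda}$ turns the right hand side into
\[\frac{2i\,|r|^{m/2}m!}{(-1)^{m}(4\pi)^{m+1}}\sum_{\lambda \in L_{\beta,r}}\varepsilon_{\lambda}^{m}\bigg(\frac{2i\,\Im w_{\lambda}}{(z-w_{\lambda})(z-\overline{w}_{\lambda})}\bigg)^{m+1},\]
which is exactly the expression in Theorem 4.5 of \cite{Ze2}.

\section{Binary Quadratic Forms of Level $N$ \label{Level}}

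Fix $N\geq1$. To a form $Q(X,Y)=aX^{2}+bXY+cY^{2}$ we attach the vector $\lambda$ with $Q_{\lambda}(z)=Q(z,1)/\sqrt{N}$, whose norm is $\lambda^{2}=\frac{b^{2}-4ac}{2N}$. The integral forms with $N|a$ and $2N|b$ make up an even lattice $L$. Its dual consists of all the integral forms with $N|a$, and the class of $b$ identifies $L^{*}/L$ with $\mathbb{Z}/2N\mathbb{Z}$. The group $\Gamma_{0}(N)$ preserves each coset of $L$ in $L^{*}$.

For $\beta\in\mathbb{Z}/2N\mathbb{Z}$ and a negative integer $D$ congruent to the square of $\beta$ modulo $4N$, let $\mathcal{Q}_{\beta,D}^{N}$ be the set of positive definite forms of discriminant $D$ in $L+\beta$. The level $N$ version of $f_{m+1,D}$ is, in the normalization of \cite{Ze2},
\[f_{m+1,\beta,D}(z)=\frac{|D|^{\frac{m+1}{2}}}{2N^{\frac{m}{2}}}\Bigg(\sum_{Q\in\mathcal{Q}_{\beta,D}^{N}}\frac{1}{Q(z,1)^{m+1}}+\sum_{Q\in\mathcal{Q}_{-\beta,D}^{N}}\frac{(-1)^{m}}{Q(z,1)^{m+1}}\Bigg).\]
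The second assertion of the Main Result is then
\begin{cor}
For this lattice and $r=\frac{D}{4N}$ we have
\[\frac{1}{2\pi i}\delta_{2m}\Phi=-\frac{m!\,|D|^{m/2}}{\pi(8\pi i)^{m}}\,f_{m+1,\beta,D}.\]
\end{cor}

\begin{proof}
The vectors of $L_{\beta,r}$ with $\varepsilon_{\lambda}=1$ correspond to the forms in $\mathcal{Q}_{\beta,D}^{N}$. Those with $\varepsilon_{\lambda}=-1$ correspond to the negatives of the forms in $\mathcal{Q}_{-\beta,D}^{N}$. The sum in Theorem \ref{main} is therefore $N^{\frac{m+1}{2}}$ times the expression in parentheses above, that is, $2N^{m+\frac{1}{2}}|D|^{-\frac{m+1}{2}}f_{m+1,\beta,D}$. Multiplying by the constant of that theorem, in which $|r|^{m+\frac{1}{2}}=|D|^{m+\frac{1}{2}}/\big(2\cdot4^{m}N^{m+\frac{1}{2}}\big)$, gives the result.
\end{proof}

\begin{thebibliography}{BKP}

\bibitem[Be]{Be} P. Bengoechea, \emph{Meromorphic analogues of modular forms generating the kernel of Shintani's lift}, arXiv:1304.5653.

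\bibitem[B]{B} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem[BKP]{BKP} K. Bringmann, B. Kane, and A.-M. von Pippich, \emph{Regularized inner products of meromorphic modular forms and higher Green's functions}, Commun. Contemp. Math. 21 (2019), 1850029; arXiv:1409.0793.

\bibitem[Bru]{Bru} J. H. Bruinier, \emph{Borcherds Products on $O(2,l)$ and Chern Classes of Heegner Divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem[BF]{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004), 45--90.

\bibitem[Mi]{Mi} T. Miyazaki, \emph{Derivatives of theta series and regularized theta lifts for $O(n,2)$}, arXiv:2612.41980.

\bibitem[Se]{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8, Amer. Math. Soc., 1965, 1--15.

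\bibitem[Za]{Za} D. Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. 30 (1975), 1--46.

\bibitem[Ze1]{Ze1} S. Zemel, \emph{A Gross--Kohnen--Zagier type theorem for higher-codimensional Heegner cycles}, Res. Number Theory 1 (2015).

\bibitem[Ze2]{Ze2} S. Zemel, \emph{Regularized pairings of meromorphic modular forms and theta lifts}, arXiv:1504.01874.

\end{thebibliography}

\end{document}
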